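\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Energy minimizers minimize area]{An elementary proof that energy minimizers minimize area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lytchak and Wenger proved that a disc of least energy spanning a Jordan curve in a proper metric space also has least area, for a definition of area determined by the energy. We give a short proof by iterating one explicit map of the plane. It needs no semi-continuity theorem, no compactness theorem for Sobolev maps and no existence theorem for the Beltrami equation. It applies to all complete metric spaces and all definitions of energy, and it also yields the quasi-convexity of the area induced by a quasi-convex energy.
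\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The solutions of the Plateau problem by Douglas, Rad\'o and Morrey minimize energy in place of area, so they depend on the fact that a minimizer of the first functional minimizes the second. For discs in a metric space there are many reasonable energies and many reasonable areas. Lytchak and Wenger \cite{LWb} found out how to match them: each quasi-convex definition of energy induces a definition of area for which this fact remains true in every proper metric space.

We know of two earlier proofs. The one in \cite{LWb} minimizes the energy under a bound on the area. For this it uses the compactness and semi-continuity theorems of \cite{LWa}, and it must first show that the induced area is quasi-convex. That step is a second variational problem, posed for limits of homeomorphisms, and it involves the Courant--Lebesgue lemma, cell-like maps and Lusin's property (N). A shorter proof, written for the Reshetnyak energy, is due to Fitzi and Wenger \cite{FW}. Following Morrey \cite{Mor48}, they reparametrize a competitor so that its energy is close to its area. The reparametrization is supplied by the existence of diffeomorphic solutions of the Beltrami equation with smooth coefficient, which goes back to Korn and Lichtenstein.

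The purpose of this note is to show that neither a variational problem nor a differential equation has to be solved. The reparametrization can be taken to be a finite composition of explicit maps, corrected by one Riemann map. The only other tool is Koebe's distortion theorem.

\subsection{Energy and area minimizers}
Let $\Gamma$ be a Jordan curve in a complete metric space $X$, and let $\Lambda(\Gamma,X)$ be the set of Sobolev discs spanning $\Gamma$. A definition of energy is a function $\I$ on the seminorms of $\R^2$. Integrating it over the metric derivatives of a map gives the energy $E_{\I}$. Integrating instead
\begin{equation}\label{defJ}
\hat J(s)=\inf\{\I(s\circ T) \mid T\in{\rm SL}_2\}
\end{equation}
gives, after multiplication by a normalizing constant $\lambda_{\I}$, the induced area $\Area_{\mu^{\I}}$. Sections \ref{secprel} and \ref{secarea} contain the precise definitions.

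The following is the main result of \cite{LWb}, Theorem 4.3 there, without its assumptions that $X$ is proper and $\I$ is quasi-convex.

\begin{thm}\label{thmmain}
Let $\I$ be a definition of energy and let $\Gamma$ be a Jordan curve in a complete metric space $X$. If $u$ minimizes $E_{\I}$ in $\Lambda(\Gamma,X)$, then $u$ minimizes $\Area_{\mu^{\I}}$ in $\Lambda(\Gamma,X)$. Moreover, $\Area_{\mu^{\I}}(u)=\lambda_{\I}E_{\I}(u)$, and $u$ is $Q_{\I}$-quasiconformal for a constant $Q_{\I}$ depending only on $\I$.
\end{thm}

Our proof does not pass through the quasi-convexity of $\mu^{\I}$. That property, Theorem 4.2 in \cite{LWb}, is of interest in itself, and the same construction proves it.

\begin{thm}\label{thmqc}
If a definition of energy $\I$ is quasi-convex, then so is the definition of area $\mu^{\I}$.
\end{thm}

For the Reshetnyak and the Korevaar--Schoen energy these statements give Theorems 1.1 and 1.2 of \cite{LWb}, see Subsection \ref{subsecex}. Theorem \ref{thmmain} will follow at once from a version of Morrey's lemma on $\epsilon$-conformal maps.

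\begin{thm}\label{thmmorrey}
Let $\I$ be a definition of energy and $X$ a complete metric space. For every $v\in W^{1,2}(D,X)$ and $\epsilon>0$ there is a biLipschitz homeomorphism $\phi:\bar D\to\bar D$ with
$$\lambda_{\I}E_{\I}(v\circ\phi)\leq\Area_{\mu^{\I}}(v)+\epsilon .$$
\end{thm}

\subsection{Some additional comments}
The energy of $v\circ f^{-1}$ depends on $f$ only through the Beltrami coefficient of $f$, so it is enough to prescribe this coefficient approximately. The map which equals $w+\kappa\bar w$ on a disc $\{|w|\leq\rho\}$ and $w+\kappa\rho^2/w$ outside has coefficient $\kappa$ on the disc and $0$ elsewhere. We compose many such maps, always working in the region where the composition built so far is still holomorphic. Thus the coefficient is changed at most once at each point, and errors do not accumulate. By Koebe's theorem, each round of the construction disposes of a fixed proportion of the remaining region.

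The explicit map is classical. Lytchak and Wenger apply it once, at a density point, to show that energy minimizers are quasiconformal (\cite{LWa}, Section 6, and \cite{LWb}, Lemma 4.1). The deduction of Theorem \ref{thmmain} from Theorem \ref{thmmorrey} is the one in \cite{FW}, Proposition 5.1. Mollifying the coefficient and returning to the disc by a Riemann map are also taken from \cite{FW}. For the Reshetnyak energy, Theorem \ref{thmmorrey} is Theorem 1.4 of that paper, where $\phi$ is even smooth, and the method used there can be adapted to other energies. Building quasiconformal maps from simple pieces is an old idea, going back to Lavrentiev \cite{Lav}, who joins the pieces by conformal welding; see \cite{CT} for a recent construction of this kind.

What we have not found in the literature is the iteration in Lemmas \ref{lemdisc} and \ref{mainlem}, which replaces the existence theory for the Beltrami equation, and the proof of Theorem \ref{thmqc}. In addition, formula \eqref{transf} reduces the energy estimate to dominated convergence. It makes unnecessary the regularization of degenerate seminorms, the John ellipses and the case distinctions of \cite{FW}. No result of \cite{LWb} or \cite{FW} is used below.

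\section{Preliminaries}\label{secprel}

\subsection{Notation}
We identify $\R^2$ with $\C$. We write $B_r(a)$ for the open disc of radius $r$ around $a$, and set $B_r=B_r(0)$, $D=B_1$, $S^1=\partial D$. The Lebesgue measure of a set $A$ is $|A|$. The space $\mathfrak S_2$ of seminorms on $\R^2$ carries the topology of uniform convergence on $S^1$, and $s_0$ is the Euclidean norm. A seminorm $s$ is \emph{$Q$-quasiconformal} if $\max_{S^1}s\leq Q\min_{S^1}s$.

\subsection{Definitions of energy and area}
As in \cite{LWb}, a \emph{definition of energy} is a continuous function $\I:\mathfrak S_2\to[0,\infty)$ such that $\I(s)\leq\I(s')$ for $s\leq s'$, $\I(ts)=t^2\I(s)$ for $t\geq0$, $\I(s\circ T)=\I(s)$ for $T\in{\rm SO}_2$, and $\I^{-1}([0,1])$ is compact. These properties give a constant $C\geq1$ with
\begin{equation}\label{compare}
C^{-1}\max_{S^1}s^2\leq\I(s)\leq C\max_{S^1}s^2 .
\end{equation}
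A \emph{definition of area} $\mu$ is given by its Jacobian $\mathbf J^\mu:\mathfrak S_2\to[0,\infty)$. This is a monotone, $2$-homogeneous, ${\rm SL}_2$-invariant function with $\mathbf J^\mu(s_0)=1$.

\subsection{Energy and area of Sobolev maps}
Let $\Omega\subset\R^2$ be a bounded domain and $X$ a complete metric space. We need only the following basic facts about the Sobolev space $W^{1,2}(\Omega,X)$ of \cite{KS} and \cite{Res}; see \cite{LWa}, Sections 3 and 4.

Each $v\in W^{1,2}(\Omega,X)$ has an approximate metric derivative $\apmd v_z\in\mathfrak S_2$ at almost every $z$. It is measurable in $z$, and $\max_{S^1}\apmd v_z$ is square integrable. One sets
$$E_{\I}(v)=\int_\Omega\I(\apmd v_z)\,dz,\qquad
\Area_\mu(v)=\int_\Omega\mathbf J^\mu(\apmd v_z)\,dz,$$
and calls $v$ $Q$-quasiconformal if almost all $\apmd v_z$ are. If $v$ is a Lipschitz map into a finite-dimensional normed space, then $\apmd v_z=\|Dv(z)\,\cdot\,\|$ almost everywhere. If $\phi:\Omega'\to\Omega$ is a biLipschitz homeomorphism, then $v\circ\phi\in W^{1,2}(\Omega',X)$ and
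\begin{equation}\label{chain}
\apmd(v\circ\phi)_z=\apmd v_{\phi(z)}\circ D\phi(z)\quad\text{almost everywhere.}
\end{equation}

The set $\Lambda(\Gamma,X)$ consists of those $v\in W^{1,2}(D,X)$ whose trace $\tr(v)$ is represented by a uniform limit of homeomorphisms $S^1\to\Gamma$. For a biLipschitz homeomorphism $\phi$ of $\bar D$ one has $\tr(v\circ\phi)=\tr(v)\circ\phi|_{S^1}$. Hence $\Lambda(\Gamma,X)$ is invariant under precomposition with $\phi$.

\subsection{Quasi-convexity}
A definition of energy $\I$ is \emph{quasi-convex} if $E_{\I}(L|_D)\leq E_{\I}(\psi)$ whenever $Y$ is a finite-dimensional normed space, $L:\R^2\to Y$ is linear, and $\psi:\bar D\to Y$ is a smooth immersion equal to $L$ on $S^1$. For a definition of area $\mu$ the condition is the same, with $\Area_\mu$ in place of $E_{\I}$.

\subsection{Conformal maps}\label{subsecconf}
We use two textbook facts.

\emph{Koebe's distortion theorem.} For every $\eta>0$ there is $\theta=\theta(\eta)\in(0,1)$ such that each injective holomorphic function $f$ on a disc $B_r(a)$ satisfies
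\begin{equation}\label{koebe}
|f'(z)-f'(a)|\leq\eta\,|f'(a)|\quad\text{for }|z-a|\leq\theta r .
\end{equation}
Indeed, after normalizing to $a=0$, $r=1$, $f(0)=0$, $f'(0)=1$, one has $|f(z)|\leq|z|/(1-|z|)^2$ (\cite{Pom}, Theorem 1.3). Cauchy's estimate then bounds $f''$ on $B_{1/2}$ by an absolute constant.

\emph{The Riemann mapping theorem.} A domain bounded by an analytic Jordan curve admits a conformal map onto $D$. By reflection this map extends conformally across the boundary (\cite{Pom}, Section 3.1), so it is a biLipschitz homeomorphism between the closures.

\section{The area induced by an energy}\label{secarea}

\subsection{General construction}
We recall the construction from \cite{LWb}, with proofs of what we need. Fix a definition of energy $\I$ and define $\hat J$ by \eqref{defJ}. Then $\hat J\leq\I$, the function $\hat J$ is monotone and $2$-homogeneous, and $\hat J(s\circ M)=\det M\cdot\hat J(s)$ whenever $\det M>0$.

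If $s$ is a norm, then $\I(s\circ T)$ is bounded below by a positive multiple of $\|T\|^2$, by \eqref{compare}. So the infimum in \eqref{defJ} is attained and positive. If $s$ is not a norm, then stretching along its kernel and contracting transversally shows that $\hat J(s)=0$. With $\lambda_{\I}=1/\hat J(s_0)$, the function $\lambda_{\I}\hat J$ is the Jacobian of a definition of area, denoted by $\mu^{\I}$.

Call $s$ \emph{$\I$-minimal} if $\hat J(s)=\I(s)$. For every Sobolev map $v$ we have
\begin{equation}\label{ineq}
\Area_{\mu^{\I}}(v)\leq\lambda_{\I}E_{\I}(v),
\end{equation}
with equality exactly when almost all $\apmd v_z$ are $\I$-minimal.

Minimality is the closed condition that $\I(s)\leq\I(s\circ T)$ for all $T\in{\rm SL}_2$. Hence the $\I$-minimal seminorms with $\I(s)=1$ form a compact set. It consists of norms, since $\hat J=1$ on it, and so $\max_{S^1}s/\min_{S^1}s$ has a finite maximum $Q_{\I}$ there. By homogeneity, every $\I$-minimal seminorm is $Q_{\I}$-quasiconformal.

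\subsection{Change of variables}
For $\kappa\in D$ define $T_\kappa\in{\rm SL}_2$ by
$$T_\kappa(\zeta)=(1-|\kappa|^2)^{-1/2}\,(\zeta-\kappa\bar\zeta).$$
A linear map $M$ with $\det M>0$ has the form $M(\zeta)=p\,(\zeta+\kappa\bar\zeta)$ with $p\neq0$ and $\kappa\in D$. Its inverse is $\zeta\mapsto T_\kappa(c\,\zeta)$, where $c=p^{-1}(1-|\kappa|^2)^{-1/2}$ satisfies $|c|^{-2}=\det M$. Homogeneity and rotation invariance give
\begin{equation}\label{linear}
\det M\cdot\I(s\circ M^{-1})=\I(s\circ T_\kappa).
\end{equation}
Letting $M$ run through ${\rm SL}_2$, we obtain
\begin{equation}\label{infkappa}
\hat J(s)=\inf_{\kappa\in D}\I(s\circ T_\kappa).
\end{equation}

Let $f$ be a biLipschitz map between planar domains with $\det Df>0$ almost everywhere. Its \emph{Beltrami coefficient} $\nu_f=f_{\bar z}/f_z$ is the number $\kappa$ belonging to $M=Df(z)$. It does not change when $f$ is postcomposed with a conformal map. If $f$ is defined on $D$ and $v\in W^{1,2}(D,X)$, then \eqref{chain}, \eqref{linear} and the substitution $w=f(z)$ show that the energy of $v\circ f^{-1}:f(D)\to X$ is
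\begin{equation}\label{transf}
E_{\I}(v\circ f^{-1})=\int_D\I\big(\apmd v_z\circ T_{\nu_f(z)}\big)\,dz .
\end{equation}

\subsection{The Reshetnyak and Korevaar--Schoen energies}\label{subsecex}
These are given by $I_+^2(s)=\max_{S^1}s^2$ and $I^2(s)=\frac1\pi\int_{S^1}s^2$. Both are quasi-convex by Jensen's inequality, since their values on $\|M\cdot\|$ are convex in the linear map $M$. The Dirichlet area $\mu^D$ of \cite{LWb} is by definition $\mu^{I^2}$.

Let $\I=I_+^2$ and let $s$ be a norm with unit ball $B$. For $T\in{\rm SL}_2$ and $t>0$ we have $\I(s\circ T)\leq t^{-2}$ if and only if $B$ contains the ellipse $tT(\bar D)$, whose area is $\pi t^2$. Hence $\hat J(s)=\pi/|\mathcal E|$, where $\mathcal E$ is the ellipse of largest area in $B$. Thus $\lambda_{\I}=1$, and $\mu^{\I}$ is the inscribed Riemannian area $\mu^i$ of \cite{Iva}. If $s$ is $\I$-minimal, then $\mathcal E$ is a round disc, and John's inclusion $B\subset\sqrt2\,\mathcal E$ gives $Q_{\I}\leq\sqrt2$.

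\section{Main lemma and main theorems}

\subsection{The basic step}
Let $\F$ be the set of biLipschitz homeomorphisms $f:\C\to\C$ which have $\det Df>0$ almost everywhere and are holomorphic outside some compact subset of $D$.

\begin{lem}\label{lemdisc}
Let $0<\eta\leq\frac14$ and let $\theta=\theta(\eta)$ be as in \eqref{koebe}. Let $f\in\F$ be holomorphic on a disc $B=B_r(a)\subset D$, and let $\kappa\in D$. Then there are a compact set $V\subset B$ with $|V|\geq\frac{\theta^2}{16}|B|$ and a biLipschitz homeomorphism $S$ of $\C$, holomorphic outside $f(V)$, such that $S\circ f\in\F$ and
$$|\nu_{S\circ f}|=|\kappa|,\qquad|\nu_{S\circ f}-\kappa|\leq3\eta\qquad\text{almost everywhere on }V.$$
\end{lem}

\begin{proof}
A complex affine map can be absorbed into $S$, so we may assume $f(a)=0$ and $f'(a)=1$. Put $\rho=\theta r/2$. For $|z-a|\leq2\rho$ we have $|f'(z)-1|\leq\eta$ by \eqref{koebe}, and hence
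$$\tfrac34|z-a|\leq|f(z)|\leq\tfrac54|z-a| .$$
Therefore the compact connected set $V=f^{-1}(\bar B_\rho)$ contains $B_{\rho/2}(a)$ and misses the circle $|z-a|=2\rho$. It follows that $V\subset B_{2\rho}(a)\subset B$ and $|V|\geq\frac{\theta^2}{16}|B|$. Define
$$S(w)=\begin{cases}w+\kappa\bar w,&|w|\leq\rho,\\ w+\kappa\rho^2/w,&|w|\geq\rho.\end{cases}$$
The two expressions agree for $|w|=\rho$, and off this circle the differential of $S-\id$ has norm at most $|\kappa|$. So $S-\id$ is a contraction. Consequently $S$ is a biLipschitz homeomorphism of $\C$ with $\det DS>0$ almost everywhere. It is holomorphic outside $f(V)$, and thus $S\circ f\in\F$.

On $V$ we have $S\circ f=f+\kappa\bar f$. Since $\partial V$ is a null set, $\nu_{S\circ f}=\kappa\,\overline{f'}/f'$ almost everywhere on $V$. This number has modulus $|\kappa|$, and its distance from $\kappa$ is at most $|\overline{f'}-f'|/|f'|\leq2\eta/(1-\eta)\leq3\eta$.
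\end{proof}

\subsection{Main lemma}
The proportion $\theta^2/16$ does not depend on $f$. This allows us to repeat the basic step until $D$ is nearly exhausted.

\begin{lem}\label{mainlem}
Let $\nu:D\to\C$ be measurable with $|\nu|\leq k<1$, and let $\epsilon>0$. Then there is $f\in\F$ with $|\nu_f|\leq k$ almost everywhere and $\int_D|\nu_f-\nu|<\epsilon$.
\end{lem}

\begin{proof}
Extending $\nu$ by zero and mollifying, we may assume that $\nu$ is uniformly continuous. Fix $0<\eta\leq\frac14$ and choose $\delta>0$ such that $|\nu(z)-\nu(a)|\leq\eta$ whenever $|z-a|\leq\delta$. Call a pair $(f,K)$ \emph{good} if $K\subset D$ is compact, $f\in\F$ is holomorphic outside $K$, and
$$|\nu_f|\leq k,\qquad|\nu_f-\nu|\leq4\eta\qquad\text{almost everywhere on }K .$$
The pair $(\id,\emptyset)$ is good. Suppose that $(f,K)$ is good and $B_r(a)\subset D\setminus K$ with $r\leq\delta$. Apply Lemma \ref{lemdisc} to this disc with $\kappa=\nu(a)$. Since $S$ is holomorphic outside $f(V)$, the coefficients of $S\circ f$ and $f$ agree almost everywhere on $K$. Hence $(S\circ f,K\cup V)$ is good.

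The open set $D\setminus K$ contains finitely many disjoint discs of radius at most $\delta$ which cover at least half of its measure. Indeed, take the squares of a fine grid that lie in $D\setminus K$ and inscribe a disc in each. We treat these discs one after another, which is possible because each step enlarges $K$ only inside the disc being treated. The result is a good pair $(f_1,K_1)$ with
$$|D\setminus K_1|\leq\Big(1-\frac{\theta^2}{32}\Big)\,|D\setminus K| .$$
After finitely many such rounds we reach a good pair $(f,K)$ with $|D\setminus K|\leq\eta$. As $\nu_f=0$ outside $K$, we get $\int_D|\nu_f-\nu|\leq4\pi\eta+\eta$. This is less than $\epsilon$ if $\eta$ was chosen small enough.
\end{proof}

\begin{cor}\label{corplane}
For every $v\in W^{1,2}(D,X)$ and $\epsilon>0$ there is $f\in\F$ with
$$E_{\I}(v\circ f^{-1})<\int_D\hat J(\apmd v_z)\,dz+\epsilon .$$
\end{cor}

\begin{proof}
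Write $s_z=\apmd v_z$ and let $\kappa_1=0,\kappa_2,\dots$ be dense in $D$. The functions $\min_{j\leq N}\I(s_z\circ T_{\kappa_j})$ are bounded by the integrable function $\I(s_z)$. By \eqref{infkappa} they decrease to $\hat J(s_z)$ as $N\to\infty$. Take $N$ large and let $\nu(z)$ be the first of $\kappa_1,\dots,\kappa_N$ at which the minimum is attained. Then $\nu$ is measurable, $|\nu|\leq k$ for some $k<1$, and
$$\int_D\I(s_z\circ T_{\nu(z)})\,dz<\int_D\hat J(s_z)\,dz+\epsilon .$$
Lemma \ref{mainlem} yields $f_n\in\F$ with $|\nu_{f_n}|\leq k$ and, after passing to a subsequence, $\nu_{f_n}\to\nu$ almost everywhere in $D$. For $|\kappa|\leq k$ the quantity $\I(s_z\circ T_\kappa)$ is continuous in $\kappa$ and, by \eqref{compare}, at most a fixed multiple of $\I(s_z)$. By \eqref{transf} and dominated convergence, $E_{\I}(v\circ f_n^{-1})$ tends to the left-hand side above.
\end{proof}

\subsection{Proofs of the main theorems}

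\begin{proof}[Proof of Theorem \ref{thmmorrey}]
Take $f$ from Corollary \ref{corplane}, with $\epsilon/\lambda_{\I}$ in place of $\epsilon$. Since $f$ is holomorphic and injective near $S^1$, the boundary of $f(D)$ is an analytic Jordan curve. Let $h:f(\bar D)\to\bar D$ be a Riemann map and put $\phi=(h\circ f)^{-1}$, a biLipschitz homeomorphism of $\bar D$. As $\nu_{h\circ f}=\nu_f$, formula \eqref{transf} gives $E_{\I}(v\circ\phi)=E_{\I}(v\circ f^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $v\in\Lambda(\Gamma,X)$. For every biLipschitz homeomorphism $\phi$ of $\bar D$ the map $v\circ\phi$ lies in $\Lambda(\Gamma,X)$. Hence \eqref{ineq}, the minimality of $u$ and Theorem \ref{thmmorrey} give
$$\Area_{\mu^{\I}}(u)\leq\lambda_{\I}E_{\I}(u)\leq\lambda_{\I}\inf_\phi E_{\I}(v\circ\phi)\leq\Area_{\mu^{\I}}(v).$$
So $u$ minimizes the area. The choice $v=u$ shows that $u$ gives equality in \eqref{ineq}. Therefore almost all $\apmd u_z$ are $\I$-minimal, and hence $Q_{\I}$-quasiconformal.
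\end{proof}

\section{Quasi-convexity of $\mu^{\I}$}

In this section $\I$ is quasi-convex and $Y$ is a finite-dimensional normed space. For a linear map $M:\R^2\to Y$ we write $\I(M)$ and $\hat J(M)$ for the values on the seminorm $\|M\cdot\|$. First we pass from immersions to Lipschitz maps.

\begin{lem}\label{lemlip}
If a Lipschitz map $w:\bar B_R\to Y$ agrees with a linear map $M$ on $\partial B_R$, then $\int_{B_R}\I(Dw)\geq|B_R|\,\I(M)$.
\end{lem}

\begin{proof}
By scaling we may take $R=1$. Choose $\xi_n\in C_c^\infty(D,Y)$ converging to $w-M$ in $W^{1,2}$. The maps $z\mapsto(Mz+\xi_n(z),z/n)$ are smooth immersions into $Y\times\R^2$, equipped with the sum of the norms, and they have linear boundary values. Hence
$$\int_D\I\big(\|(M+D\xi_n)\cdot\|+s_0/n\big)\geq\pi\,\I\big(\|M\cdot\|+s_0/n\big).$$
Since $\I$ is continuous and has quadratic growth, we can let $n\to\infty$.
\end{proof}

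The reparametrization from Corollary \ref{corplane} destroys linear boundary values. They reappear, up to a negligible error, on large circles, because $z+a/z$ agrees with a linear map on every circle around $0$.

\begin{proof}[Proof of Theorem \ref{thmqc}]
Let $L:\R^2\to Y$ be linear and let $\psi:\bar D\to Y$ be smooth and equal to $L$ on $S^1$. Extend $\psi$ by $L$ to a Lipschitz map on $\C$. We must show that
$$\Delta:=\int_{\C}\big(\hat J(D\psi)-\hat J(L)\big)\geq0 .$$
This is clear if $L$ is not injective, since then $\hat J(L)=0$. Otherwise choose $T\in{\rm SL}_2$ with $\I(L\circ T)=\hat J(L)$. Replace $L$ by $L\circ T$ and $\psi$ by $z\mapsto t^{-1}\psi(tTz)$. This multiplies $\Delta$ by $t^{-2}$, and for large $t$ the two maps still agree outside $D$. So we may assume $\I(L)=\hat J(L)$.

Fix $\epsilon>0$ and take $f$ from Corollary \ref{corplane} for $v=\psi|_D$. Put $g=f^{-1}$ and $w=\psi\circ g$. The integral of $\I(Dw)-\hat J(Dw)$ over $f(D)$ is less than $\epsilon$. Outside $f(\bar D)$ the integrand vanishes, because there $g$ is holomorphic and $w=L\circ g$. So for all large $R$,
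\begin{equation}\label{upper}
\int_{B_R}\I(Dw)\leq\epsilon+\int_{g(B_R)}\hat J(D\psi)=\epsilon+\Delta+\hat J(L)\,|g(B_R)| .
\end{equation}

The map $g$ is biLipschitz and holomorphic near $\infty$, so it has a simple pole there. Postcomposing $f$ with a complex affine map does not change $\nu_f$. We may therefore assume that near $\infty$
$$g(z)=z+a/z+q(z),\qquad q(z)=O(|z|^{-2}),\quad q'(z)=O(|z|^{-3}).$$
On $\partial B_R$ we have $z+a/z=M_R(z)$, where $M_R(z)=z+a\bar z/R^2$ is linear and tends to the identity as $R\to\infty$. Thus the curve $g(\partial B_R)$, and with it the domain it bounds, lies in an $O(R^{-2})$-neighborhood of the ellipse $M_R(B_R)$. Hence
\begin{equation}\label{areas}
|g(B_R)|\leq|M_R(B_R)|+O(R^{-1}).
\end{equation}

Define a Lipschitz map $w_R:\bar B_R\to Y$ by $w_R=w$ on $B_{R/2}$ and
$$w_R(z)=w(z)-\big(2|z|/R-1\big)\,L(q(z))\quad\text{for }R/2\leq|z|\leq R .$$
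Then $w_R=L\circ M_R$ on $\partial B_R$. On the annulus we have $Dw_R-Dw=O(R^{-3})$, while $Dw$ is uniformly close to the injective map $L$. So $\|Dw_R\cdot\|\leq(1+O(R^{-3}))\|Dw\cdot\|$ there, and by monotonicity and homogeneity $\I(Dw_R)\leq\I(Dw)+O(R^{-3})$. Together with $\hat J\leq\I$ and Lemma \ref{lemlip} this gives
\begin{align*}
\hat J(L)\,|M_R(B_R)|&=|B_R|\,\hat J(L\circ M_R)\\
&\leq\int_{B_R}\I(Dw_R)\leq\int_{B_R}\I(Dw)+O(R^{-1}).
\end{align*}
Inserting \eqref{upper} and \eqref{areas}, we obtain $0\leq\epsilon+\Delta+O(R^{-1})$. Letting first $R\to\infty$ and then $\epsilon\to0$ proves $\Delta\geq0$.
\end{proof}

\end{document}
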